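\documentclass[oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\bdy}{\partial}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\refthm}[1]{Theorem~\ref{Thm:#1}}
\newcommand{\reflem}[1]{Lemma~\ref{Lem:#1}}
\newcommand{\refprop}[1]{Proposition~\ref{Prop:#1}}
\newcommand{\refsec}[1]{Section~\ref{Sec:#1}}

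\title[A short proof of polynomial bounds]{A short proof of polynomial bounds for surfaces in alternating link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purcell and Tsvietkova bounded the number of essential surfaces of Euler characteristic $\chi$ in a prime alternating link exterior by a polynomial in the crossing number $n$. Their theorem allows any boundary, and it allows nonorientable surfaces. We give a short proof, which improves the bound to $(60n)^{20|\chi|}$. Once the boundary of a surface is pushed off the bigons of the diagram, its disks of zero combinatorial area can be recovered from its other disks by solving matching equations along paths and cycles. The same argument proves their theorem for weakly generalized alternating links.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
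\section{Introduction}\label{Sec:Intro}

A hyperbolic link exterior contains finitely many essential surfaces of each Euler characteristic, up to isotopy, and one would like to bound their number from a diagram. A direct use of normal surface theory gives estimates that are at best exponential in the crossing number. For prime alternating links, Hass, Thompson, and Tsvietkova found polynomial estimates for closed surfaces~\cite{HTT1} and for spanning surfaces~\cite{HTT2}. Purcell and Tsvietkova~\cite{PT} then removed all restrictions on the surface, and allowed diagrams on surfaces in other 3-manifolds.

These proofs cut a surface into pieces, and use the Gauss--Bonnet formula to control the pieces of positive area. The difficulty lies with the disks of area zero, which that formula does not see. In~\cite{PT} the boundary is put into a special form, these disks are sorted into several kinds, and each kind is handled by theorems from a companion paper~\cite{PTStandard}.

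Here we treat them directly. The idea is to push the boundary of the surface off the bigons of the diagram. A disk of area zero is then determined by a single side, so the matching equations relate the numbers of such disks along paths and cycles. A path can be solved from its end. A cycle is a compressible annulus around a twist region, so one of its disks must be absent, and it can be solved from there.

\subsection{Main results}

The classical case is as follows.

\begin{named}{\refthm{Classical}}
Let $L\subset S^3$ have a prime alternating diagram with $n$ crossings, other than the standard diagram of a $(2,n)$-torus link. For $\chi<0$, the exterior of $L$ contains at most
\[ (60n)^{20|\chi|} \]
isotopy classes of connected essential surfaces of Euler characteristic $\chi$. For $\chi\geq 0$ it contains none.
\end{named}

Since $60n\leq(6n)^2$, this implies the bound $(6n)^{80\chi^2}2^{-4\chi+2}$ of~\cite[Theorem~6.4]{PT}. That statement does not exclude torus links, although~\cite[Theorem~2.8]{PT}, on which it rests, does. Remark~\ref{Rem:Torus} settles them: the bound holds for odd $n$, while for even $n$ no finite bound exists.

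The proof applies equally to the weakly generalized alternating links of Howie and Purcell~\cite{HP}. These have diagrams on a surface $\Pi$ in a 3-manifold $Y$, and the components of $Y-N(\Pi)$ are called \emph{chunks}.

\begin{named}{\refthm{General}}
Let $Y$, $\Pi$ and $L$ satisfy Assumption~\ref{Setup}. Suppose that each chunk contains at most $X\geq1$ connected incompressible surfaces of any given topological type with any given boundary curves on $\bdy N(\Pi)$, up to isotopy fixing the boundary. For $\chi<0$, the exterior $Y-N(L)$ contains at most
\[ (4\chi^2X)^{2|\chi|}\,(60n)^{20|\chi|} \]
isotopy classes of connected essential surfaces of Euler characteristic $\chi$ whose boundary, if any, lies on $\bdy N(L)$. For $\chi\geq0$, every such surface is a torus or Klein bottle that can be isotoped into a chunk.
\end{named}

This number is at most $X^{2|\chi|}(6n)^{44\chi^2}$, so it is smaller than the bound $(2X(g+1))^{-4\chi+2}(6n)^{-800\chi^3+80\chi^2}$ for surfaces of genus $g$ in~\cite[Theorem~7.5]{PT}. That theorem has a further hypothesis on tori and Klein bottles, which is used there to exclude the surfaces in our last sentence.

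\subsection{Comparison with earlier work}

The outline of compressing along meridians, estimating area, listing curves, and restoring tubes comes from~\cite{HTT1,PT}. Combinatorial area is used as in Lackenby~\cite{Lac00}, and tubes are counted as in Mossessian~\cite{Mossessian}. Apart from the step concerning bigons, \refsec{Efficient} recasts arguments of Menasco~\cite{Men84} and Menasco--Thistlethwaite~\cite{MT}, which we prove in the form we need.

That disks of area zero can be recovered from the other pieces is~\cite[Theorem~11.4]{PTStandard}, following~\cite[Section~4]{HTT2}. Our contribution is the proof in \refsec{Flat}. It is modelled on Tollefson's recovery of normal triangles from quadrilaterals~\cite{Tollefson}, and it compares curves on the two sides of the diagram as in~\cite{Lac04}. It needs no meridianal form and makes no distinction between boundary slopes. We use no result of~\cite{PT} or~\cite{PTStandard}. Beyond standard cut-and-paste arguments, \refthm{Classical} relies only on the polyhedral decomposition and on the irreducibility and boundary irreducibility of the exterior.

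Lackenby and Tsvietkova~\cite{LT} recently obtained a bound $(c_1\operatorname{vol}(M))^{c_2|\chi|}$ for every orientable hyperbolic 3-manifold $M$ of finite volume, using stable minimal surfaces and thick triangulations. So an exponent linear in $|\chi|$ was already known for orientable surfaces in hyperbolic link exteriors. Their constants are unspecified, and their nonorientable surfaces must be $\pi_1$-injective, so their theorem does not imply those above.

\subsection{Organisation}
\refsec{Prelim} recalls the chunk decomposition, and \refsec{Meridian} treats tubes. In \refsec{Efficient} one minimization puts a surface in position. \refsec{Flat} deals with the disks of area zero. The count is made in \refsec{Classical} for links in $S^3$, and in \refsec{General} in general.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Sec:Prelim}

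\subsection{Links and surfaces}

\begin{assumption}\label{Setup}
Let $Y$ be a compact, connected, orientable, irreducible 3-manifold. Let $\Pi$ be a closed orientable surface in its interior, perhaps disconnected, such that $Y-N(\Pi)$ is irreducible and $\bdy Y$ is incompressible in $Y-N(\Pi)$. The link $L$ has a diagram on $\Pi$ with $n\geq2$ crossings, such that:
\begin{enumerate}
\item it is alternating and checkerboard colorable, and each component of $L$ passes through a crossing;
\item every region is a disk;
\item a trivial simple closed curve in $\Pi$ that meets the diagram twice bounds a disk containing no crossing;
\item the boundary of any compression disk for $\Pi$ meets the diagram more than four times;
\item it is not the standard diagram of a $(2,n)$-torus link on $S^2$.
\end{enumerate}
\end{assumption}

If some component of $\Pi$ is a sphere, irreducibility forces $\Pi=S^2$ and $Y=S^3$. This is the \emph{classical case}. There (4) is vacuous, and (1)--(3) say that the diagram is prime and alternating.

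Put $M=Y-N(L)$. Surfaces in $M$ are compact and properly embedded, with boundary on $\bdy N(L)$, and they may be disconnected or nonorientable. A surface is \emph{essential} if it has no embedded compression disk or boundary compression disk, and no component is a sphere, a disk, or boundary parallel. By the usual innermost disk and outermost arc arguments, this holds exactly when each component is essential.

\subsection{Chunk decomposition}

The boundaries of the chunks contain two copies $\Pi^+$ and $\Pi^-$ of $\Pi$. Draw the diagram on both, and replace each crossing by a small square. This tiles $\Pi^\pm$ by \emph{faces} of two kinds, \emph{squares} and \emph{regions}. The sides of the squares are \emph{truncation edges}, and the other edges are \emph{interior edges}. There are $12n$ edges in all. No face is adjacent to itself, because of the coloring. A \emph{bigon} is a region with two interior edges.

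We use the following facts from Howie and Purcell~\cite[Propositions~3.1 and~3.3, Corollary~3.16]{HP}. In the classical case the decomposition is that of Thurston and Menasco~\cite{Men83}.

\begin{theorem}\label{Thm:Chunks}
The edges of the diagram can be directed, coherently around each region, so that $M$ is obtained from the chunks by gluing each region of $\Pi^+$ to the same region of $\Pi^-$ with a rotation that advances each interior edge to the next. The squares tile $\bdy N(L)$. The manifold $M$ is irreducible and boundary irreducible.
\end{theorem}

At each crossing, two opposite edges point in and two point out. The incoming pair in $\Pi^+$ and the outgoing pair in $\Pi^-$ are glued together to form the \emph{crossing arc}, which joins the overstrand to the understrand. Connect either pair by a diagonal of the square between them, and call the resulting arc a \emph{ridge}. The ridges are disjoint embedded arcs in $\Pi^\pm$, and they contain all interior edges. In $M$ the two edges of a ridge are folded together, and its diagonal closes up to a meridian of the overstrand or understrand.

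\subsection{Bigons}

Let $\tPi^\pm$ be the union of the universal covers of the components of $\Pi^\pm$, with the lifted tiling and the lifted gluing of regions. Its components are spheres or planes. In the classical case $\tPi^\pm=\Pi^\pm$, and all mention of lifts may be ignored.

Let $\calB$ be the graph whose vertices are the crossings and whose edges are the bigons of the diagram.

\begin{lemma}\label{Lem:Planar}
\begin{enumerate}
\item Two faces of $\tPi^\pm$ share at most one edge.
\item If three regions of $\tPi^\pm$ all meet two squares $v\neq w$, then the one lying between the other two at $v$ is a bigon joining $v$ to $w$.
\item No two bigons share an edge, and each component of $\calB$ is a path or a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose two regions share two edges. A loop through those edges projects to a trivial loop in $\Pi$ with one arc in a region of each color. We may take this loop to be simple, and then Assumption~\ref{Setup}(3) shows that the two edges coincide. Next suppose a region meets a square in two sides, necessarily opposite. By the first case, the four edges at that square join up in pairs. Then the diagram lies on a sphere and $n=1$, which is excluded.

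(2) Two regions of opposite colors that meet a square are neighbors there, so their only common edge ends on that square. Hence both edges of the middle region at $v$ end at $w$.

(3) If two bigons share an edge, then in the cover three edges join a square $v$ to a square $w$. All four regions at $v$ then meet $w$, so all are bigons by~(2). This is the $(2,2)$-torus diagram, which is excluded. So two bigons at a crossing are always opposite, and a cycle in $\calB$ would be a closed chain of bigons. The regions on its two sides are disks, so it would be a $(2,n)$-torus diagram on a sphere.
\end{proof}

In $M$, the crossing arcs and bigons together form a copy of $\calB\times I$. We call its components \emph{ladders}. Each is a crossing arc, or a rectangle with two opposite sides on $\bdy M$. The frontier of a regular neighborhood of a ladder is a compressible annulus, which we call its \emph{sleeve}.

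%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meridianal compressions and tubes}\label{Sec:Meridian}

Suppose two meridians in $\bdy F$ cobound an annulus $B\subset\bdy N(L)$ whose interior misses the surface $F$. We \emph{tube} $F$ along $B$ by adding $B$ and pushing it into the interior of $M$. A \emph{tubing} of $F$ is any surface isotopic to the result of a sequence of these moves, possibly empty. It has the same Euler characteristic as $F$.

\begin{lemma}\label{Lem:Tubings}
A surface with $k$ boundary curves has at most $3^k$ tubings, up to isotopy.
\end{lemma}

\begin{proof}
Orient $L$. Record for each boundary curve whether it is left alone, or its annulus leaves it forwards, or its annulus leaves it backwards. On each torus any two annuli are disjoint or nested, so the forward and backward marks pair off like brackets. The marks therefore determine the annuli and their nesting, and hence the surface.
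\end{proof}

Conversely, suppose an embedded annulus meets $F$ in just one of its boundary curves, and meets $\bdy M$ in just the other, which is a meridian. Surgery of $F$ along this annulus is a \emph{meridianal compression}.

\begin{lemma}\label{Lem:Compress}
Let $F'$ be obtained from an essential surface $F$ by a meridianal compression. Then $F$ is a tubing of an essential surface contained in $F'$.
\end{lemma}

\begin{proof}
Up to isotopy, $F$ is $F'$ tubed along a thin annulus $B$. So we may assume that $F'$ is not essential. A meridian is nontrivial in $\pi_1(M)$, so $F'$ has no disk component, and no disk in $F$ contains the tube. A compression disk for $F'$ would therefore compress $F$. Thus $F'$ is incompressible, and it must have a boundary compression disk $D$.

For the same reason, the arc $b=D\cap\bdy M$ lies on the torus containing $B$. That torus is cut by $\bdy F'$ into at least two annuli. Let $B_0$ be the one containing $b$. The arc $b$ spans $B_0$, for otherwise $D$ could be pushed off $\bdy M$ to give a compression disk. So $b$ joins two different boundary curves of a component $E$ of $F'$. Two copies of $D$ together with $B_0-N(b)$ form a disk, whose boundary must be trivial in $E$. Hence $E$ is an annulus. By irreducibility it is parallel to $B_0$ through a solid torus. This contains no other component of $F'$, since such a component would be closed and incompressible.

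As $E$ is not a component of $F$, it meets $B$. If $\bdy E=\bdy B$, then $E\cup B$ gives a compressible or boundary parallel torus in $F$, which is impossible. So $E$ and $B$ share just one curve, and pushing $E$ onto $B_0$ shows that $F$ is isotopic to $F'-E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Efficient surfaces}\label{Sec:Efficient}

Let $F$ be an essential surface transverse to the faces and edges. It meets the chunks in connected \emph{pieces}. Their boundary components in $\Pi^\pm$ are the \emph{curves} of $F$. The points where a curve crosses an edge are its \emph{corners}, and they divide it into \emph{arcs}.

\begin{definition}
The \emph{complexity} of $F$ is the lexicographically ordered triple $(s,u,t)$. Here $s$ is the number of points of $F$ on crossing arcs, and $u$ is the number on truncation edges of bigons. Finally, $t$ is the number on all truncation edges plus the number of closed curves of $F$ inside regions. All are counted in $M$. We call $F$ \emph{efficient} if it is not a tubing of an essential surface of smaller complexity.
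\end{definition}

Every essential surface is a tubing of an efficient one, because complexities are well ordered. Note that no isotopy lowers the complexity of an efficient surface.

\begin{lemma}\label{Lem:Efficient}
Let $F$ be efficient.
\begin{enumerate}
\item No piece compresses in its chunk. A curve that bounds a disk in its chunk bounds a disk piece. Every curve has corners.
\item No arc returns to the same side of its face, and no arc in a region joins adjacent sides.
\item Draw the diagonals to meet each arc at most once, as \textup{(2)} permits. Then a lifted curve meets a lifted ridge at most once.
\item No curve crosses a truncation edge of a bigon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $D$ is a compression disk for the union of the pieces in a chunk. Then $\bdy D$ bounds a disk in $F$ that meets the regions. Replacing that disk by $D$ is an isotopy, since $M$ is irreducible, and it lowers the complexity. This proves the first claim, and the second follows by an innermost disk argument. A curve without corners would be trivial in a face, and so would lie on a disk or sphere component of $F$.

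Before proving (2) and (3), we rule out certain disks. Let $b$ be an embedded arc in $\Pi^\pm$ that meets the curves only in its endpoints, and that cuts a disk off the complement of one curve. Any other curves in this disk bound disk pieces, by~(1). Push the disk into the chunk and beyond those pieces. This gives a disk $\Delta$ with $\bdy\Delta=a\cup b$, meeting $F$ only in the arc $a$ and the chunk boundary only in $b$. Each of the following positions of $b$ then contradicts efficiency.
\begin{enumerate}
\item[(a)] \emph{It lies in an interior edge.} Pushing $F$ across $\Delta$ lowers $s$ by two.
\item[(b)] \emph{It runs along an interior edge and then ends inside a square.} Pushing $F$ across $\Delta$, with $\bdy F$ sliding past the end of the crossing arc, lowers $s$ by one.
\item[(c)] \emph{It lies inside a square and joins two different arcs.} By boundary incompressibility, $a$ cuts a disk off $F$. The boundary of that disk must cross a truncation edge. Replacing the disk by $\Delta$ is an isotopy, since $M$ is irreducible and boundary irreducible. It lowers $t$ without raising $s$ or $u$.
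\item[(d)] \emph{It lies in a ridge and contains the diagonal.} Its ends are the first points of $F$ along the two edges of the ridge, so they are the same point $p$ of $M$. Thus $\Delta$ closes up in $M$ to an annulus from $F$ to a meridian. Compressing along it removes $p$ and adds no point on a crossing arc. By \reflem{Compress}, $F$ is a tubing of an essential surface with smaller $s$.
\end{enumerate}

(2) If an arc in a square returns to the same side, slide an outermost such arc across that side. This removes two points from a truncation edge and creates at most one closed curve in a region, so it lowers the complexity. Hence there are no such arcs. If an arc in a region violates~(2), an outermost one cuts off a segment $b$ of the boundary of the region. Push any part of $b$ that lies on a truncation edge slightly into the square. Then we are in case (a), (b) or~(c).

(3) Suppose a lifted curve meets a lifted ridge twice. Lifted curves are disjoint and separating. So an innermost such pair of points bounds a segment of the ridge whose interior meets no lifted curve. Its projection $b$ is an embedded arc that is homotopic into a curve, fixing its endpoints, and so it cuts a disk off the complement of that curve. As $b$ lies in a ridge, we are in one of the cases (a)--(d).

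(4) Suppose an arc in a bigon ends on a truncation edge. By~(2) it joins the two truncation edges. It then blocks any arc between the two interior edges, so by~(2) again $F$ misses those edges. Thus $F$ misses some crossing arc of the ladder containing this bigon. An isotopy of $M$ supported near the ladder shrinks the ladder into a thin neighborhood of that crossing arc. Its inverse moves $F$ off the ladder altogether. This lowers $u$ without raising $s$.
\end{proof}

\begin{lemma}\label{Lem:Four}
A disk piece of an efficient surface has at least four corners. If it has exactly four, then its boundary lifts to a closed curve through four distinct faces, at least one of which is a square.
\end{lemma}

\begin{proof}
Consider a disk piece with at most four corners. Pushing its boundary out of the squares gives a curve meeting the diagram at most four times. By Assumption~\ref{Setup}(4) the boundary is trivial in $\Pi^\pm$, so it has a closed lift $\alpha$. By Lemmas~\ref{Lem:Planar}(1) and~\ref{Lem:Efficient}(2), any three consecutive faces along $\alpha$ are distinct. If there are only three faces, they are a square and two regions of opposite colors. The common edge of those regions ends on the square, so the arcs in them join adjacent sides. This is impossible, so there are four distinct faces.

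Suppose all four are regions. Say $\alpha$ lies in $\tPi^+$, the other case being symmetric. By \reflem{Efficient}(3), its corners lie on the ridges of four different crossings. The gluing carries the arcs of $\alpha$ to arcs $\gamma_1,\dots,\gamma_4$ of lifted curves in $\tPi^-$. Consecutive $\gamma_i$ end on the two edges of the ridge in $\tPi^-$ at one of those crossings. Join them along these four ridges. The result is a simple closed curve, bounding a disk $E$.

At either end of $\gamma_i$, the boundary of $E$ continues backwards along a directed edge, whereas the lifted curve containing $\gamma_i$ crosses that edge. So this curve leaves $\bdy E$ on the same side as the forward part of the edge. Edges run coherently around the region containing $\gamma_i$, so these sides are opposite at the two ends. Hence the curve enters $E$ at exactly one end of $\gamma_i$.

Now shrink each $\gamma_i$ to a point. Apart from closed curves, the lifted curves meet $E$ in disjoint chords, and exactly one chord ends at each of these four points. An outermost chord therefore cuts off a segment of $\bdy E$ lying in a single ridge. The lifted curve containing this chord meets that ridge twice, contrary to \reflem{Efficient}(3).
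\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovering the disks of zero area}\label{Sec:Flat}

Call a disk piece with four corners \emph{flat}. In this section we show that the other pieces determine the flat ones.

Two arcs have the same \emph{type} if they join the same sides of the same face. A \emph{quad} is a closed curve in $\tPi^\pm$ that runs once through each of four distinct faces, including a square, and that satisfies conditions (2) and (4) of \reflem{Efficient}. We identify quads whose arcs have the same types. By \reflem{Planar}(1), a quad is specified by its cycle of faces
\[ (v,R,f,R'). \]
Here $v$ is a square, $R$ and $R'$ are regions other than bigons, and $f$ is a square or a region. The arcs in $R$ and $R'$ are the two \emph{spokes} of the quad. They are exactly its arcs in regions that have an end on a truncation edge. By \reflem{Four}, boundaries of flat pieces lift to quads.

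\begin{lemma}\label{Lem:Spoke}
Each type of arc is a spoke of at most one quad.
\end{lemma}

\begin{proof}
The spoke determines $v$, $R$ and $f$. If $f$ is a region, then $R'$ has the color of $R$, so it is opposite $R$ at $v$. If $f$ is a square and there were two choices for $R'$, then three regions would meet both $v$ and $f$. One of them would be a bigon by \reflem{Planar}(2), which is not allowed.
\end{proof}

Let $\calQ$ be the graph whose vertices are the quads, with an edge whenever the gluing takes a spoke of a quad in $\tPi^+$ to a spoke of a quad in $\tPi^-$. By \reflem{Spoke}, every vertex has valence at most two. Call a component of $\calQ$ \emph{closed} if all its vertices have valence two.

\begin{lemma}\label{Lem:Closed}
Let $F$ be efficient. Every closed component of $\calQ$ contains a quad that does not occur among the lifted curves of $F$.
\end{lemma}

\begin{proof}
First we show that some spoke in the component is parallel to an interior edge, meaning that it joins the two truncation edges adjacent to that edge. Suppose not, and let $Q=(v,R,f,R')$ be any quad of the component. Then $R$ and $R'$ have the same color. For otherwise $f$ is a square, and their common edge runs from $v$ to $f$, parallel to the spokes.

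Let $Q_1=(v_1,R,f_1,R_1)$ be the neighbor of $Q$ across $R$, and draw both on one copy of the tiling. The gluing shifts the sides of $R$ by two places, taking $v$ to $v_1$ and $f$ to $f_1$. The ends of the spoke are at least three places apart in both directions. So $v,v_1,f,f_1$ are distinct and occur in this cyclic order around $R$. Thus $Q$ and $Q_1$ cross once in $R$. Being closed curves in a sphere or plane, they must meet in another face. The faces $R'$ and $R_1$ have the color of $R$, so they are not among $v,v_1,f,f_1$. It follows that $R_1=R'$.

Now $R$, $R'$, and the region across the edge of $R$ between $v$ and $v_1$ all meet both $v$ and $v_1$. By \reflem{Planar}(2), the last of these is a bigon. The neighbor of $Q$ across $R'$ gives a bigon at $v$ in the same way. The two bigons differ, because they contain opposite edges at $v$: the outgoing ones if $Q$ lies in $\tPi^+$, and the incoming ones otherwise. So each crossing visited by the component is joined by two different bigons to crossings that it also visits. This is impossible, since by \reflem{Planar}(3) the components of the lift of $\calB$ are finite paths or points.

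Hence some spoke is parallel to an interior edge. Observe that the curves of a sleeve are the boundaries of neighborhoods of the bigons in its ladder, and of the interior edges in its ladder that lie on no bigon. They lift to quads, and every spoke parallel to an edge belongs to one of these. By \reflem{Spoke}, our component projects onto the set of curves of one sleeve.

Suppose all these curves occur in $F$. By \reflem{Efficient}(2), only parallel arcs lie between each spoke and its edge. Together with \reflem{Efficient}(4), this shows that $F$ misses the ladder, and that any curve of $F$ inside a curve of the sleeve is parallel to it. The innermost such curves therefore match up under the gluing. The disk pieces that they bound form a component of $F$ isotopic to the sleeve. But the sleeve is compressible.
\end{proof}

\begin{proposition}\label{Prop:Determine}
Up to isotopy preserving the faces, the system of curves of an efficient surface $F$ is determined by the curves of its nonflat pieces, counted with multiplicity. Moreover, each component of $F$ has a nonflat piece.
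\end{proposition}

\begin{proof}
Let $x(Q)$ be the number of copies of the quad $Q$ among the lifted curves of $F$. Two types of arc that correspond under the gluing occur equally often. Apply this to a spoke of $Q$ and its image. By \reflem{Spoke}, the nonflat curves determine $x(Q)-x(Q_1)$ if the image is a spoke of a quad $Q_1$. They determine $x(Q)$ itself if it is not.

So $x$ is determined on each component of $\calQ$ that is not closed. On a closed component it is determined up to an additive constant, and its minimum is zero by \reflem{Closed}. Thus $x$ is determined everywhere. This fixes the number of arcs of each type, and hence the system of curves.

If a component of $F$ had only flat pieces, their quads would fill a closed component of $\calQ$, contrary to \reflem{Closed}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting surfaces for classical alternating links}\label{Sec:Classical}

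Define the \emph{area} of a piece $S$ with $k(S)$ corners to be $a(S)=k(S)-4\chi(S)$. Four corners meet at each point of $F$ on a crossing arc, and two at each point on a truncation edge. Regarding each corner as a right angle, the Gauss--Bonnet formula gives
\begin{equation}\label{Eqn:GB}
\sum_S a(S)=-4\chi(F).
\end{equation}
The next lemma holds in the full generality of Assumption~\ref{Setup}.

\begin{lemma}\label{Lem:Count}
An efficient surface with no closed piece has negative Euler characteristic. Those of Euler characteristic $\chi$ give at most $(49n)^{20|\chi|}$ systems of curves, up to isotopy preserving the faces. Each has at most $27^{|\chi|}$ tubings.
\end{lemma}

\begin{proof}
Flat pieces have area zero. By Lemmas~\ref{Lem:Efficient}(1) and~\ref{Lem:Four}, any other piece is a disk with $k(S)\geq5$, or has $\chi(S)\leq0$ and $k(S)>0$. In both cases $0<k(S)\leq5a(S)$. By \refprop{Determine} and~\eqref{Eqn:GB}, each component $F_0$ of the surface has $\chi(F_0)<0$. It therefore has at most $2-\chi(F_0)\leq3|\chi(F_0)|$ boundary curves. \reflem{Tubings} now gives the bound on tubings.

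By~\eqref{Eqn:GB}, the nonflat pieces have at most $20|\chi|$ corners altogether. Traverse their curves one after another. At each corner record the edge, the direction in which it is crossed, and whether this corner is the last on its curve. Pad the list with blanks. The result is a word of length $20|\chi|$ in $48n+1\leq49n$ letters. It determines the nonflat curves, and hence all the curves by \refprop{Determine}.
\end{proof}

\begin{theorem}\label{Thm:Classical}
Let $L\subset S^3$ have a prime alternating diagram with $n$ crossings, other than the standard diagram of a $(2,n)$-torus link. For $\chi<0$, the exterior of $L$ contains at most
\[ (60n)^{20|\chi|} \]
isotopy classes of connected essential surfaces of Euler characteristic $\chi$. For $\chi\geq 0$ it contains none.
\end{theorem}

\begin{proof}
Each such surface is a tubing of an efficient surface $F$ with $\chi(F)=\chi$. The chunks are balls, so by \reflem{Efficient}(1) all pieces of $F$ are disks. Disjoint disks in a ball are determined up to isotopy by their boundaries, so $F$ is determined by its curves. By \reflem{Count}, we have $\chi<0$, and there are at most $27^{|\chi|}(49n)^{20|\chi|}$ surfaces. Finally, $(60/49)^{20}>54$.
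\end{proof}

\begin{remark}\label{Rem:Torus}
Consider the excluded diagrams. For odd $n$ the link is a 2-bridge knot. Hatcher and Thurston classified the essential surfaces in such knot exteriors, orientable or not~\cite[Theorem~1]{HT}. For the $(2,n)$-torus knot the connected ones are a M\"obius band, the annulus around it, and the fiber. So the bound of~\cite[Theorem~6.4]{PT} holds.

For even $n$ the exterior is Seifert fibered, with a vertical annulus joining its two boundary tori. Twisting a connected horizontal surface repeatedly along this annulus gives infinitely many homeomorphic essential surfaces with different boundary slopes. So these links must be excluded from any such theorem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting surfaces in other 3-manifolds}\label{Sec:General}

In a general chunk the pieces need not be disks, and we choose them one at a time. We must then know that the isotopy classes of the pieces determine that of their union. This step is implicit in~\cite{PT}, and we include a proof.

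We use a theorem of Simon~\cite{Simon}. Let $C$ be a compact, orientable, irreducible 3-manifold, and let $W\subset C$ be a compact connected 3-dimensional submanifold with incompressible frontier. Then the cover of $C$ corresponding to $\pi_1(W)$ is a compact manifold with a closed subset of its boundary removed. (See~\cite{Canary} for the extension to all finitely generated subgroups.) Each component of the complement of $W$ in this compact manifold meets $W$ in a connected surface that carries its fundamental group, so it is a product~\cite[Theorem~10.2]{Hempel}. Thus the compact manifold is $W$ with collars attached along its frontier.

\begin{lemma}\label{Lem:Union}
Let $S$ and $S'$ be properly embedded surfaces in a chunk $C$, with no compression disks and no closed components. Suppose their components are isotopic in pairs, fixing the boundary. Then $S$ is isotopic to $S'$, fixing the boundary.
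\end{lemma}

\begin{proof}
Assume inductively that $S$ and $S'$ share a union $S_0$ of components, and let $G$ and $G'$ be a further pair. It suffices to isotope $G$ to $G'$ in $C-S_0$.

Enlarge a thin neighborhood $N(S_0)$ by attaching 2-handles and filling in balls, until its frontier does not compress to the outside. Call the result $V$. Innermost disk arguments isotope each of $G$ and $G'$ off $V$ within $C-S_0$. They also move any disk in $V$ with boundary on the frontier off $S_0$. Since $V-N(S_0)$ is a compression body with that frontier as its negative boundary, the frontier does not compress to the inside either.

Let $W$ be the closure of the component of $C-V$ containing $G$ and $G'$. Lift $W$, and the given isotopy of $G$, to the cover corresponding to $\pi_1(W)$. The lifted isotopy fixes $\bdy G$, so it ends at $G'\subset W$. Now shrink the collars into $W$, keeping $G\cup G'$ fixed. This gives an isotopy from $G$ to $G'$ in $W$.
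\end{proof}

\begin{theorem}\label{Thm:General}
Let $Y$, $\Pi$ and $L$ satisfy Assumption~\ref{Setup}. Suppose that each chunk contains at most $X\geq1$ connected incompressible surfaces of any given topological type with any given boundary curves on $\bdy N(\Pi)$, up to isotopy fixing the boundary. For $\chi<0$, the exterior $Y-N(L)$ contains at most
\[ (4\chi^2X)^{2|\chi|}\,(60n)^{20|\chi|} \]
isotopy classes of connected essential surfaces of Euler characteristic $\chi$ whose boundary, if any, lies on $\bdy N(L)$. For $\chi\geq0$, every such surface is a torus or Klein bottle that can be isotoped into a chunk.
\end{theorem}

\begin{proof}
Each such surface is a tubing of an efficient surface $F$. If $F$ has a closed piece, then by connectedness the surface is isotopic to that piece. There are at most $2n$ chunks and two topological types, so at most $4nX$ surfaces arise in this way. By \reflem{Count}, this is the only possibility when $\chi\geq0$. The last claim follows, as $M$ is irreducible with nonempty boundary and so contains no projective plane.

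Now suppose $F$ has no closed piece, and put $m=|\chi|$. Fix one of the systems of curves from \reflem{Count}. A curve that bounds a disk in its chunk bounds a disk piece, which is unique up to isotopy by irreducibility. Each remaining curve has at least two corners, and lies on a piece with $a(S)\geq k(S)$. By~\eqref{Eqn:GB} there are at most $2m$ of these curves. So there are at most $(2m)^{2m}$ ways to partition them into boundaries of pieces.

Each of these pieces has $-m<\chi(S)\leq0$, again by~\eqref{Eqn:GB}. This leaves at most $2m$ topological types for it, and so at most $2mX$ isotopy classes. By \reflem{Union}, these choices determine $F$. Including the tubings, the number of surfaces is at most
\[ (4m^2X)^{2m}\,27^m(49n)^{20m}+4nX. \]
The second term is smaller than the first, and $(60/49)^{20}>54$, so the stated bound follows.
\end{proof}

\end{document}
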